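\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\VectK}{\mathrm{Vect}_K}

\begin{document}

\title{Structure of Relative Interlevel Set Cohomology\\ in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
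\maketitle

\begin{abstract}
The \emph{relative interlevel set cohomology (RISC)} of a continuous function is a cohomological functor on an infinite strip. Bauer, Botnan, and Fluhr showed that such a functor is a direct sum of blocks if it is sequentially continuous and pointwise finite-dimensional. We give a necessary and sufficient condition: a cohomological functor of pointwise countable dimension, continuous or not, is a direct sum of blocks iff the images of its internal maps satisfy an infinite distributive law. For sequentially continuous functors over a field $K$ we give a criterion valid in all dimensions, and we show that it always holds below dimension $|K|^{\aleph_0}$. Both bounds on the dimension are optimal. Moreover, a sequentially continuous cohomological functor is a product of blocks as soon as its internal maps that move both coordinates have finite rank. As a consequence, the RISC of every proper continuous function on a manifold or a locally finite simplicial complex is a product of blocks, and it is classified by its extended persistence diagram.
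\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{relative interlevel set cohomology (RISC)} of Bauer, Botnan, and Fluhr \cite{BBF}. It assembles the layers of the Mayer--Vietoris pyramid \cite{CdSM,BEMP} of a continuous function $f \colon X \to \R$ into one contravariant functor $h(f)$ on a strip $\M$. By the structure theorem \cite[Theorem 3.5]{BBF}, a cohomological functor on $\M$ is a direct sum of \emph{blocks} if it is sequentially continuous and pointwise finite-dimensional (pfd). The second hypothesis fails already for the function $x \sin(1/x)$ on the unit interval. We determine what becomes of the theorem without it.

Continuity is known to be dispensable for pfd functors. As pointed out in \cite{BBF}, one can use the rectangle decomposition of Botnan, Lebovici, and Oudot \cite{BLO} instead. Finite dimension, however, is assumed in \cite{BLO}, in the block decompositions of \cite{CO,BCB}, and in the comparison of RISC with sheaves in \cite{BF}. There is a version for $q$-tame functors in \cite[Section 3.1]{BBF}. It asks for finite rank also along horizontal and vertical lines, and it is shown there that this forces a cohomological functor to be pfd. The measure-theoretic approach of \cite{CdSKM} allows infinite dimensions, but it produces diagrams rather than decompositions.

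More is known in one parameter. Crawley-Boevey \cite{CB} decomposes persistence modules that satisfy descending chain conditions. Chazal, Crawley-Boevey, and de Silva \cite{CCdS} decompose the radical of a $q$-tame module, and Schmahl \cite{Sch} deduces that semi-continuous $q$-tame modules are direct sums or products of interval modules. In several parameters, Bauer, Gusel, and Scoccola \cite{BGS} recently considered modules whose internal maps have finite rank whenever all coordinates increase. They show that these decompose in the observable category into indecomposables, which in that generality cannot be listed. We call their condition \emph{weak $q$-tameness} to distinguish it from the one in \cite{BBF}. All of these conditions are sufficient for a decomposition, but none is necessary.

In Section~\ref{sec:risc} we recall the RISC together with its homological counterpart. We show that both are weakly $q$-tame for every proper continuous function on a locally finite simplicial complex or a Euclidean neighborhood retract.

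In Section~\ref{sec:decomp} we prove our main result, Theorem~\ref{thm:main}. Each value of a cohomological functor carries two chains of subspaces, given by the images of horizontal and of vertical maps. We call the functor \emph{distributive} if adding a member of one chain commutes with intersections in the other. The theorem says that a cohomological functor of pointwise countable dimension is a direct sum of blocks iff it is distributive. As pfd functors are trivially distributive, this contains the pfd results on the strip mentioned above.

We then turn to sequentially continuous functors. By Theorem~\ref{thm:cont} such a functor, of any dimension, is a direct sum of blocks iff its images satisfy the descending chain condition. Moreover, \cite[Theorem 3.5]{BBF} remains true with ``finite-dimensional'' replaced by ``of dimension less than $|K|^{\aleph_0}$''. Example~\ref{exm:sharp} shows that neither this bound nor the one in Theorem~\ref{thm:main} can be raised. In Theorem~\ref{thm:qtame} we classify the weakly $q$-tame sequentially continuous cohomological functors: they are the products of blocks indexed by locally finite multisets. Corollaries~\ref{cor:functions} and~\ref{cor:enr} are the resulting statements about functions.

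Several ideas in the proofs are borrowed. The use of cuts and of chains of images comes from \cite{CB}, as it does in \cite{CO,BLO,BBF}. Theorem~\ref{thm:main} is modelled on Pr\"ufer's theorem on countable primary abelian groups, and we exhaust a functor by finite direct summands as is customary in that subject \cite{Kap}. The infinite sums in the proof of Theorem~\ref{thm:cont} are in the spirit of Chase \cite{Cha}. The passage from direct sums to products in Theorem~\ref{thm:qtame} follows \cite{Sch}. We do not use any of the existence theorems for decompositions cited above.

\section{The Relative Interlevel Set (Co)homology}
\label{sec:risc}

We fix a field $K$ and recall the setting of \cite[Section 2]{BBF}. The strip $\M := \{(x,y) \in \R^2 : |x+y| \leq \pi\}$ is ordered by $(x,y) \preceq (x',y')$ iff $x \geq x'$ and $y \leq y'$. We write $u \ll v$ if $u \preceq v$ and both coordinates differ. We have the automorphism $T$, the embedding $\blacktriangle \colon [-\infty,\infty] \to \M$, and the fundamental domain $D$ given by
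\begin{gather*}
T(x,y) := (-\pi-y,\, \pi-x), \qquad
\blacktriangle t := (\arctan t, \arctan t), \\
D := (\downarrow \op{Im} \blacktriangle) \setminus T^{-1}(\downarrow \op{Im} \blacktriangle).
\end{gather*}
As $\downarrow \op{Im} \blacktriangle$ is a closed downset, $D$ contains all points $w \preceq v$ that are close enough to a given $v \in D$. Each $u \in D$ determines the pair of open sets
\begin{equation}
\label{eq:rho}
\rho(u) := \big(\{t \in \R : \blacktriangle t \ll T(u)\},\ \{t \in \R : u \npreceq \blacktriangle t\}\big).
\end{equation}
The first is an interval, and the second is the complement of a closed interval.

For a continuous function $f \colon X \to \R$ and $u \in T^{-n}(D)$ let
\[
h(f)(u) := H^n\big(f^{-1}(\rho(T^n u))\big)
\quad\text{and}\quad
h_\bullet(f)(u) := H_n\big(f^{-1}(\rho(T^n u))\big),
\]
where we use singular (co)homology with coefficients in $K$. Inclusions and Mayer--Vietoris connecting maps turn $h(f)$ into a functor $\M^\circ \to \VectK$ by \cite[Section 2 and Appendix A]{BBF}. The same construction yields a functor $h_\bullet(f) \colon \M \to \VectK$, whose pointwise dual is isomorphic to $h(f)$. Unlike \cite{BBF}, we call $h(f)$ the RISC of $f$ for every continuous $f$. It is pfd iff $f$ is \emph{$K$-tame}, meaning that preimages of open intervals have finite-dimensional cohomology in each degree \cite[Lemma 2.3]{BBF}.

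A commutative square of vector spaces with source $A$, target $A'$, and other corners $C_1, C_2$ is \emph{middle exact} if $A \to C_1 \oplus C_2 \to A'$ is exact, where the second map is the difference. A contravariant (covariant) functor on $\M$ is \emph{cohomological} (\emph{homological}) if it vanishes on $\partial \M$ and sends each axis-aligned rectangle in $\M$ to a middle exact square. This agrees with the definitions of \cite{BBF} by \cite[Propositions C.2 and C.4]{BBF}. The functor $h(f)$ is cohomological for every $f$ \cite[Section 2]{BBF}, and hence $h_\bullet(f)$ is homological.

\begin{dfn}
A functor $F \colon \M^\circ \to \VectK$ is \emph{sequentially continuous} if $F(u) \to \varprojlim_k F(u^k)$ is an isomorphism whenever a sequence $(u^k)$ increases to $u$. A functor $G \colon \M \to \VectK$ is \emph{sequentially cocontinuous} if $\varinjlim_k G(u^k) \to G(u)$ is an isomorphism for all such sequences.
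\end{dfn}

For singular (co)homology these properties need no tameness. The argument is the usual one from one parameter \cite[Example 3.3]{Sch}.

\begin{prp}
\label{prp:cont}
For any continuous $f \colon X \to \R$, the functor $h_\bullet(f)$ is sequentially cocontinuous and $h(f)$ is sequentially continuous.
\end{prp}

\begin{proof}
Let $(u^k)$ increase to $u \in T^{-n}(D)$. After dropping finitely many terms, all $u^k$ lie in $T^{-n}(D)$. For fixed $t$, both conditions in \eqref{eq:rho} are open in $u$. Thus $\rho(T^n u)$ is the increasing union of the pairs $\rho(T^n u^k)$. Singular homology commutes with increasing unions of open pairs, which proves the first claim. The second follows by dualizing.
\end{proof}

\begin{dfn}
A functor on $\M$ or $\M^\circ$ is \emph{weakly $q$-tame} if its internal map between $u$ and $v$ has finite rank whenever $u \ll v$. A continuous function $f$ is \emph{weakly $K$-tame} if $H_n(f^{-1}(I)) \to H_n(f^{-1}(J))$ has finite rank for all $n$ and all bounded open intervals $I, J$ with $\overline{I} \subseteq J$.
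\end{dfn}

\begin{lem}
\label{lem:tame}
A continuous function $f$ is weakly $K$-tame iff $h_\bullet(f)$, or equivalently $h(f)$, is weakly $q$-tame.
\end{lem}

\begin{proof}
For reals $a<b$, the pair $((a,b),\emptyset)$ is the value of $\rho$ at the point $T^{-1}(\arctan a, \arctan b) \in D$. An inclusion $\overline{I} \subseteq J$ corresponds to the relation $\ll$. So weak $q$-tameness implies weak $K$-tameness.

Conversely, let $f$ be weakly $K$-tame and let $u \ll v$ with $v \in T^{-n}(D)$. We may assume $v \notin \partial \M$. We choose points
\[
T^n u \preceq w^0 \ll w^1 \ll w^2 \preceq T^n v
\]
with all $w^j$ in $D \cap \op{int} \M$ and none of their coordinates equal to $\pm\pi/2$. Let $(I_j, C_j) := \rho(w^j)$. By \eqref{eq:rho} we have $\overline{I_j} \subseteq I_{j+1}$ and $\overline{C_j} \subseteq C_{j+1}$. The closed rectangle $[w^j, T w^j]$ meets $\partial \M$ only in two corners, each of which shares a coordinate with $w^j$. So it does not contain $\blacktriangle(\pm\infty)$, and there is an $N$ with $I_j \setminus C_j \subseteq (-N,N)$ for all $j$.

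Let $X_j$ and $A_j$ be the preimages under $f$ of the intersections of $I_j$ and $C_j$ with $(-N-j, N+j)$. By excision, $h_\bullet(f)(u \preceq v)$ factors through $H_n(X_0,A_0) \to H_n(X_2,A_2)$. Each of these intersections is a union of at most two bounded open intervals, and its closure lies in the corresponding intersection for the next index. Hence
\[
H_{n-1}(A_0) \to H_{n-1}(A_1) \quad\text{and}\quad H_n(X_1) \to H_n(X_2)
\]
have finite rank. By the first of these, a subspace of finite codimension in $H_n(X_0,A_0)$ is mapped into the image of $H_n(X_1) \to H_n(X_1,A_1)$. By the second, this subspace has a finite-dimensional image in $H_n(X_2,A_2)$.
\end{proof}

A \emph{Euclidean neighborhood retract (ENR)} is a retract of an open subset of some $\R^N$. Every second-countable topological manifold is an ENR.

\begin{prp}
\label{prp:proper}
Let $X$ be a locally finite simplicial complex or an ENR. Then any proper continuous function $f \colon X \to \R$ is weakly $K$-tame.
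\end{prp}

\begin{proof}
Let $\overline{I} \subseteq J$ be as above. It suffices to factor the inclusion of the compact set $P := f^{-1}(\overline{I})$ into the open set $O := f^{-1}(J)$ through a finite complex. If $X$ is a simplicial complex, we subdivide a finite subcomplex containing $P$ until all closed simplices meeting $P$ lie in $O$. If $r \colon U \to X$ is a retraction from an open set $U \subseteq \R^N$, we cover $P$ by finitely many cubes of a fine grid inside $r^{-1}(O)$ and then apply $r$.
\end{proof}

\section{Decomposition}
\label{sec:decomp}

To treat both variances at once we change coordinates. Let
\[
\St := \{(s,t) \in \R^2 : |s-t| \leq 1\}
\quad\text{and}\quad
\Sigma(s,t) := (t+1, s+1),
\]
where $\St$ carries the usual product order $\leq$. The map $(x,y) \mapsto (x,-y)/\pi$ identifies $(\M^\circ, T^{-1})$ with $(\St,\Sigma)$, and $(x,y) \mapsto (-x,y)/\pi$ identifies $(\M,T)$ with $(\St,\Sigma)$. Cohomological and homological functors both become functors $F \colon \St \to \VectK$ that vanish on $\partial\St$ and are middle exact on rectangles. We call these \emph{exact}. Sequential continuity now refers to limits along decreasing sequences, and cocontinuity to colimits along increasing ones. We write $u = (u_1,u_2)$, and we write $m|_w$ for the image of $m \in F(u)$ under $F(u \leq w)$.

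Without continuity we have to allow blocks with any of their edges open or closed. A \emph{cut} is a symbol $r^-$ or $r^+$ with $r \in \R$. Cuts and reals are ordered by their underlying numbers and by $r^- < r < r^+$, and we set $r^\pm + 1 := (r+1)^\pm$. There is a real number between any two distinct cuts.

\begin{dfn}[Block]
A \emph{type} is a pair of cuts $\tau = (c,d)$ such that the rectangle
\[
R_\tau := \{(s,t) \in \R^2 : c < s < d+1,\ d < t < c+1\} \subset \op{int}\St
\]
is non-empty. The \emph{block} $B_\tau \colon \St \to \VectK$ is $K$ on $R_\tau$, with identities as internal maps, and zero elsewhere. For $v \in \op{int}\St$ we set $B_v := B_{(v_1^-,v_2^-)}$ and $B_v^+ := B_{(v_1^+,v_2^+)}$. A \emph{subblock} of a functor is a subfunctor isomorphic to a block.
\end{dfn}

The support of $B_v$ is $\{u : v \leq u \ll \Sigma v\}$, so on $\M^\circ$ this is the block $B_v$ of \cite[Definition 3.2]{BBF}. The support of $B_v^+$ is $\{u : v \ll u \leq \Sigma v\}$. By approaching the edges of $R_\tau$ horizontally and vertically, we see that the $B_v$ are precisely the sequentially continuous blocks and the $B_v^+$ the sequentially cocontinuous ones.

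Every block is exact. Indeed, middle exactness on a rectangle $[s,s'] \times [t,t'] \subseteq \St$ can only fail if $(s,t')$ or $(s',t)$ is its sole corner in $R_\tau$. In the first case $t < d < s'-1$, so that $(s',t) \notin \St$, and the second case is symmetric.

\begin{lem}[Yoneda]
\label{lem:yoneda}
For functors $F \colon \St \to \VectK$ vanishing on $\partial\St$ there are natural isomorphisms
\[
\op{Nat}(B_\tau, F) \cong \varprojlim_{u \in R_\tau} F(u)
\quad\text{and}\quad
\op{Nat}(F, B_\tau) \cong \Big(\varinjlim_{u \in R_\tau} F(u)\Big)^*.
\]
Moreover, any subfunctor of $F$ that is a finite direct sum of blocks is a direct summand.
\end{lem}

\begin{proof}
Let $\tau = (c,d)$. A compatible family $(m_u)_{u \in R_\tau}$ defines a natural transformation provided that $m_u|_w = 0$ whenever $u \leq w \notin R_\tau$. By symmetry we may assume $w_1 > d+1$. Let $t := \min(u_2, w_1-1)$. Then $u' := (u_1,t)$ lies in $R_\tau$ below $u$, and $u' \leq (t+1,t) \leq w$. As $(t+1,t) \in \partial\St$, we obtain $m_u|_w = m_{u'}|_w = 0$.

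Dually, let $w \leq u \in R_\tau$ with $w \notin R_\tau$, say $w_1 < c$. For $t := \max(u_2, w_1+1)$ we have $w \leq (t-1,t) \leq (u_1,t) \in R_\tau$. So $F(w)$ maps to zero in the colimit, which gives the second isomorphism.

As $R_\tau$ is directed, $\op{Nat}(-,B_\tau)$ takes monomorphisms to surjections. Thus blocks, and their finite direct sums, are injective among functors vanishing on $\partial\St$.
\end{proof}

Now let $F$ be exact and $u \in \St$. We consider the horizontal and vertical images
\begin{align*}
H_s(u) &:= \op{Im} F((s,u_2) \leq u) && \text{for } u_2 - 1 \leq s \leq u_1, \\
V_t(u) &:= \op{Im} F((u_1,t) \leq u) && \text{for } u_1 - 1 \leq t \leq u_2.
\end{align*}
Both families increase from $0$ to $F(u)$. Let $\cH(u)$ be the set of all unions and all intersections of non-empty subfamilies of $(H_s(u))_s$, and define $\cV(u)$ likewise. By Lemma~\ref{lem:complete} these are chains of subspaces, closed under unions and intersections.

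\begin{dfn}[Distributive Functor]
An exact functor $F$ is \emph{distributive} if
\begin{equation}
\label{eq:dist}
\bigcap_{H \in \cA} (H + V) = \Big(\bigcap_{H \in \cA} H\Big) + V
\end{equation}
for all $u \in \St$, all non-empty $\cA \subseteq \cH(u)$, and all $V \in \cV(u)$, and if the same holds with $\cH(u)$ and $\cV(u)$ interchanged.
\end{dfn}

Equation \eqref{eq:dist} holds whenever $\cA$ has a least member, so pfd exact functors are distributive. If $F = F' \oplus F''$, then all the images, unions, intersections, and sums above are formed componentwise. Hence direct summands of distributive functors are distributive. In any dimension, distributivity has the following meaning.

\begin{prp}
\label{prp:local}
An exact functor $F$ is distributive iff each vector $m \in F(u)$, $u \in \St$, lies in a direct summand of $F$ that is a finite direct sum of blocks.
\end{prp}

This proposition is the main step towards the following theorem. Throughout, ``countable'' includes ``finite''.

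\begin{thm}
\label{thm:main}
Let $F$ be a cohomological or homological functor on $\M$ all of whose values have countable dimension. Then $F$ is a direct sum of blocks iff it is distributive.
\end{thm}

As each block has endomorphism ring $K$, the multiplicities of the blocks are unique by Azumaya's theorem \cite{Azu}. For the proofs we call a non-zero vector $m \in F(u)$ \emph{pure} if, for all $H \in \cH(u)$ and $V \in \cV(u)$,
\[
m \in H+V \quad\text{implies}\quad m \in H \ \text{ or } \ m \in V.
\]

\begin{proof}[Proof of Proposition~\ref{prp:local}]
Let $F$ be distributive and $m \in F(u)$. By Lemma~\ref{lem:pureSum} we can write $m = m_1 + \dots + m_n$ with pure vectors $m_i$, no two of which lie in exactly the same members of $\cH(u)$. Then no two of them lie in exactly the same subspaces $H_s(u)$. So Lemma~\ref{lem:pureBlock} below places them in subblocks of pairwise distinct types. The sum of these subblocks is direct by Lemma~\ref{lem:indep} below, and it is a direct summand by Lemma~\ref{lem:yoneda}.

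Conversely, let $m$ lie in the left hand side of \eqref{eq:dist}, and suppose $F = E \oplus F'$ with $m \in E(u)$ and $E$ a finite direct sum of blocks. Then $m \in (H \cap E(u)) + V$ for all $H \in \cA$. As $E(u)$ is finite-dimensional, one of the subspaces $H \cap E(u)$ is contained in all others. Thus $m$ lies in the right hand side of \eqref{eq:dist}. The other law is symmetric.
\end{proof}

\begin{lem}
\label{lem:pureBlock}
Let $F$ be distributive and let $m \in F(u)$ be pure. Let $c$ and $d$ be the cuts determined by
\[
m \in H_s(u) \iff s > c
\qquad\text{and}\qquad
m \in V_t(u) \iff t > d.
\]
Then $m$ lies in a subblock of type $\tau := (c,d)$.
\end{lem}

\begin{proof}
As $m \neq 0$, we have $u_2-1 < c < u_1$ and $u_1 - 1 < d < u_2$. So $\tau$ is a type and $u \in R_\tau$. For $w \in R_\tau$ let
\[
L(w) := \bigcap_{c < s \leq w_1} H_s(w) \ \cap \bigcap_{d < t \leq w_2} V_t(w).
\]
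Then $m \in L(u)$. We claim that for $w' \leq w$ in $R_\tau$ each $n \in L(w)$ has a preimage in $L(w')$. By symmetry and composition we may assume $w'_2 = w_2$. Let $p := F(w' \leq w)$. For $c < s \leq w'_1$ we have $n \in H_s(w) = p(H_s(w'))$. So $n$ has a preimage $n'$, and
\[
n' \in \bigcap_{c < s \leq w'_1} \big(H_s(w') + \ker p\big).
\]
Now $\ker p = V_{w_1-1}(w')$ by Lemma~\ref{lem:exact}(2). By distributivity we can therefore change $n'$ by an element of $\ker p$ so that it lies in all these $H_s(w')$. Moreover, $n' \in p^{-1}(V_t(w)) = V_t(w')$ for $d < t \leq w_2$, again by Lemma~\ref{lem:exact}(2). This proves the claim.

The rectangle $R_\tau$ has a decreasing coinitial sequence starting at $u$. Lifting $m$ along it gives an element of $\varprojlim_{R_\tau} F$. By Lemma~\ref{lem:yoneda} this is a natural transformation $\varphi \colon B_\tau \to F$ with $\varphi_u(1) = m$.

It remains to show that $\varphi_w \neq 0$ for all $w \in R_\tau$. Replacing $w$ by $w \vee u$, we may assume $w \geq u$. We have $w_2 - 1 < c < u_1$ and $w_1 - 1 < d < u_2$, so Lemma~\ref{lem:exact}(3) gives
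\[
\ker F(u \leq w) = H_{w_2-1}(u) + V_{w_1-1}(u).
\]
Neither summand contains $m$. As $m$ is pure, we obtain $\varphi_w(1) = m|_w \neq 0$.
\end{proof}

\begin{lem}
\label{lem:indep}
For each type $\tau$ let $E_\tau \subseteq F$ be a subfunctor that is a direct sum of copies of $B_\tau$. Then the sum of the $E_\tau$ is direct.
\end{lem}

\begin{proof}
Suppose $m_1 + \dots + m_n = 0$ with $n \geq 1$, non-zero vectors $m_j \in E_{\tau_j}(u)$, and distinct types $\tau_j = (c_j,d_j)$. We may assume that $\tau_1$ is maximal among these types in the product order. For $j > 1$ we then have $c_j < c_1$ or $d_j < d_1$. In the first case we choose a real $t$ with $c_j + 1 < t < c_1 + 1$ and set $w^j := (u_1,t)$. In the second case we proceed symmetrically. Either way $u \leq w^j \in R_{\tau_1} \setminus R_{\tau_j}$. The join $w$ of $u$ and all $w^j$ lies in $R_{\tau_1}$. So $m_1|_w \neq 0$, while $m_j|_w = 0$ for $j>1$. This is a contradiction.
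\end{proof}

A functor of pointwise countable dimension need not be countably generated, since it may contain uncountably many blocks supported on line segments. We deal with these separately.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Direct sums of blocks are distributive by Proposition~\ref{prp:local}. Now let $F$ be distributive. We call a type $\tau$ \emph{thin} if $R_\tau$ has empty interior. In this case $R_\tau$ is $\{r\} \times (r-1,r+1)$ or $(r-1,r+1) \times \{r\}$ for some $r \in \R$. The rectangle of any other type contains a rational point. By Lemma~\ref{lem:indep} and the bound on the dimension, the subblocks of $F$ therefore have only countably many types that are not thin.

Let $Q \subset \R$ be a countable subgroup containing $\Q$ and the numbers underlying the cuts of these types. We call a type \emph{ordinary} if both its underlying numbers are in $Q$. We call it \emph{exceptional} if it is thin with $r \notin Q$. Each subblock of $F$ is of one of these two kinds. The set $R_\tau \cap Q^2$ is coinitial in $R_\tau$ if $\tau$ is ordinary, and it is empty if $\tau$ is exceptional.

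We first collect the ordinary subblocks. Let $m_1, m_2, \dots$ be a sequence of vectors in the spaces $F(q)$, $q \in \St \cap Q^2$, that contains a spanning set of each. Starting from $F_0 := F$ we construct decompositions
\[
F = E_1 \oplus \dots \oplus E_n \oplus F_n .
\]
The direct summand $F_{n-1}$ is distributive. So Proposition~\ref{prp:local} gives $F_{n-1} = E_n \oplus F_n$, where $E_n$ is a finite direct sum of blocks containing the component of $m_n$ in $F_{n-1}$. Exceptional blocks vanish on $Q^2$, so we may move them from $E_n$ to $F_n$. Then $E := \bigoplus_n E_n \subseteq F$ is a direct sum of ordinary blocks, and it agrees with $F$ on $\St \cap Q^2$. An ordinary subblock is generated by its values on $Q^2$. Hence $E$ contains every ordinary subblock of $F$.

Now let $\tau$ be exceptional, say $R_\tau = \{r\} \times (r-1,r+1)$. We claim that any non-zero $\varphi \colon B_\tau \to F$ is injective. Choose $u$ with $\varphi_u(1) \neq 0$. By Proposition~\ref{prp:local} there is a projection of $F$ onto a subblock, of type $\sigma = (c,d)$ say, such that the composite $\chi \colon B_\tau \to B_\sigma$ is non-zero at $u$. Then $\chi$ is non-zero at $(r,t)$ for all $t$ with $r-1 < t \leq u_2$. So these points lie in $R_\sigma$, and $r - 1 < d < t$ for all such $t$. It follows that $d = (r-1)^+$. Thus $\sigma$ is not ordinary, and so it is thin. As $R_\sigma$ and $R_\tau$ share a line segment, we have $\sigma = \tau$. Hence $\chi$ is a non-zero scalar, which proves the claim.

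By the claim, the evaluation $\op{Nat}(B_\tau,F) \otimes B_\tau \to F$ is injective. Its image $E_\tau$ is a direct sum of copies of $B_\tau$ and contains every subblock of type $\tau$. After grouping the summands of $E$ by type, Lemma~\ref{lem:indep} shows that the sum of $E$ and all $E_\tau$ with $\tau$ exceptional is direct. This sum contains every subblock, so it equals $F$ by Proposition~\ref{prp:local}.
\end{proof}

\subsection{Decomposition of Sequentially Continuous Functors}

We say that an exact functor $F$ satisfies the \emph{chain condition} if for each $u$ neither $(H_s(u))_s$ nor $(V_t(u))_t$ contains an infinite strictly decreasing sequence. For $v \in \op{int}\St$ we define the cardinal
\[
\op{Dgm}(F)(v) := \dim_K \Big( F(v) \Big/ \sum_{u < v} \op{Im} F(u \leq v) \Big),
\]
where $u<v$ means $u \leq v$ and $u \neq v$. For pfd functors this is the persistence diagram of \cite[Section 3]{BBF}.

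\begin{thm}
\label{thm:cont}
For a sequentially continuous cohomological functor $F$ the following are equivalent.
\begin{enumerate}[(1)]
\item $F$ satisfies the chain condition.
\item $F$ is a direct sum of blocks.
\item $F \cong \bigoplus_{v \in \op{int} \M} (B_v)^{\oplus \nu(v)}$ with $\nu := \op{Dgm}(F)$.
\end{enumerate}
These statements hold whenever $\dim_K F(u) < |K|^{\aleph_0}$ for all $u$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:dcc} below shows that (1) implies (2). Direct summands of $F$ are sequentially continuous, so all blocks in (2) are of the form $B_v$. The quotient defining $\op{Dgm}(F)(v)$ counts the copies of $B_v$. Thus (2) and (3) are equivalent.

Now suppose that (1) fails, say $H_{s_1}(u) \supsetneq H_{s_2}(u) \supsetneq \cdots$. Then $(s_k)$ decreases to some $s \geq u_2-1$. The points $w^k := (u_1,s_k+1)$ decrease to $w := (u_1,s+1) \geq u$. By Lemma~\ref{lem:exact}(3) we have $\ker F(u \leq w^k) = H_{s_k}(u)$. Hence the subspaces $N_k := \ker F(w \leq w^k)$ of $F(w)$ are strictly decreasing as well. We choose $n_k \in N_k \setminus N_{k+1}$. For $\lambda \in K^{\N}$ the vectors $\sum_{k<j} \lambda_k n_k|_{w^j}$ form an element of $\varprojlim_j F(w^j) \cong F(w)$. This defines a linear map $\theta \colon K^{\N} \to F(w)$ with
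\begin{equation}
\label{eq:theta}
\theta(\lambda) \equiv \sum_{k \leq j} \lambda_k n_k \pmod{N_{j+1}} \qquad \text{for all } j.
\end{equation}
Taking for $j$ the first index with $\lambda_j \neq 0$, we see that $\theta$ is injective. The Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{Jac} states that $\dim_K K^{\N} = |K|^{\aleph_0}$. So $\dim_K F(w) \geq |K|^{\aleph_0}$, which proves the last assertion.

Suppose that in addition (2) holds. Then $F(w)$ has a basis such that each $N_k$ is spanned by a subset of it, and we may choose the $n_k$ from this basis. By \eqref{eq:theta} every $n_k$ has coefficient $1$ in $\theta(1,1,\dots)$, which is impossible. So (2) implies (1).
\end{proof}

The following lemma is the counterpart on the strip of \cite[Theorem 1.2]{CB}.

\begin{lem}
\label{lem:dcc}
Any exact functor $F$ satisfying the chain condition is a direct sum of blocks.
\end{lem}

\begin{proof}
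By Lemma~\ref{lem:complete} each non-empty subset of $\cH(u)$ or $\cV(u)$ has a least member, so $F$ is distributive. For each type $\tau$, the non-injective natural transformations $B_\tau \to F$ form a subspace of $\op{Nat}(B_\tau,F)$, because $R_\tau$ is directed. Let $W_\tau$ be a complement. Then $W_\tau \otimes B_\tau \to F$ is injective. By Lemma~\ref{lem:indep} the sum $E$ of the images of these maps is a direct sum of blocks.

Suppose $E(u) \neq F(u)$. Among the pairs $(H,V) = (H_s(u),V_t(u))$ with $H \cap V \nsubseteq E(u)$ we choose one that is minimal under componentwise inclusion. Let $m \in (H \cap V) \setminus E(u)$. By Proposition~\ref{prp:local}, $m$ is the sum of its projections to finitely many subblocks, and these projections lie in $H \cap V$. So we may assume $m = \varphi_u(1)$ for a split monomorphism $\varphi \colon B_\tau \to F$, where $\tau = (c,d)$. As $\varphi$ splits, we have $m \in H_{s'}(u)$ iff $s' > c$, and $m \in V_{t'}(u)$ iff $t'>d$. In particular $(s,t) \in R_\tau$.

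We write $\varphi = \varphi' + \psi$ with $\varphi' \in W_\tau$ and $\psi$ not injective. The vector $n := \psi_u(1)$ is not in $E(u)$, and it lies in $H \cap V$ because $(s,t) \in R_\tau$. Moreover, $n|_w = 0$ for some $w \geq u$ in $R_\tau$. By Lemma~\ref{lem:exact}(3) we have $n = n' + n''$ with
\[
n' \in H' := H_{w_2-1}(u) \quad\text{and}\quad n'' \in V' := V_{w_1-1}(u).
\]
Neither $H'$ nor $V'$ contains $m$, so $H' \subsetneq H$ and $V' \subsetneq V$. It follows that $n' \in H' \cap V$ and $n'' \in H \cap V'$. By minimality both lie in $E(u)$, which is a contradiction.
\end{proof}

\begin{exm}[Optimality of the Bounds]
\label{exm:sharp}
We adapt a standard product of interval modules, see \cite[Example 3.3]{Sch}. Let $P := \prod_{n \geq 1} B_{(2^{-n},0)}$ and regard each $P(u)$ as a coordinate subspace of $K^{\N}$. The set of coordinates involved is cofinite if $u$ lies in $R_{(0^+,0^-)} = (0,1) \times [0,1]$, and it is finite otherwise.

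Let $W \subseteq K^{\N}$ be a subspace of uncountable dimension containing the space $W_0$ of finitely supported sequences. Then $F(u) := W \cap P(u)$ defines a subfunctor of $P$, and there is a short exact sequence
\[
0 \to \bigoplus_{n \geq 1} B_{(2^{-n},0)} \to F \to (W/W_0) \otimes B_{(0^+,0^-)} \to 0.
\]
Middle exactness is preserved by extensions, so $F$ is exact. Each $V_t(u)$ is $0$ or $F(u)$, so $F$ is distributive. At $u = (1/2,0)$ we have $F(u) = W$, and the subspaces $H_{2^{-k}}(u)$ have finite codimension and zero intersection. If $F$ were a direct sum of blocks, these would be spanned by subsets of a single basis of $W$, and this basis would be countable. So $F$ is not a direct sum of blocks.

Taking $\dim_K W = \aleph_1$ shows that Theorem~\ref{thm:main} fails in the first uncountable dimension. Taking $W = K^{\N}$ gives the sequentially continuous functor $P$. So the last assertion of Theorem~\ref{thm:cont} fails in dimension $|K|^{\aleph_0}$.
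\end{exm}

\subsection{Decomposition of Weakly $q$-Tame Functors}

The values of $h(f)$ are dual spaces, so their dimension is either finite or at least $|K|^{\aleph_0}$. To cover the functions of Proposition~\ref{prp:proper} we have to pass from direct sums to products. We call a multiset $\mu \colon \op{int}\St \to \N_0$ \emph{locally finite} if its support meets each compact subset of $\op{int}\St$ in a finite set. It may accumulate at $\partial\St$.

\begin{thm}
\label{thm:qtame}
\leavevmode
\begin{enumerate}[(1)]
\item Any sequentially cocontinuous weakly $q$-tame homological functor $G$ is isomorphic to $\bigoplus_v (B_v^+)^{\oplus \mu(v)}$ for a locally finite multiset $\mu$.
\item Any sequentially continuous weakly $q$-tame cohomological functor $F$ satisfies
\[
F \cong \prod_{v \in \op{int} \M} (B_v)^{\mu(v)}, \qquad \mu := \op{Dgm}(F).
\]
The map $\op{Dgm}$ is a bijection from the isomorphism classes of such functors to the locally finite multisets.
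\item A functor $F$ as in (2) is a direct sum of blocks iff it is pfd.
\end{enumerate}
\end{thm}

\begin{proof}
We write $u + \varepsilon$ for $(u_1+\varepsilon, u_2+\varepsilon)$. These translations preserve $\St$ and $\partial\St$.

(1) The space $G(u)$ is the union of the finite-dimensional images of the spaces $G(u-1/k)$, so it has countable dimension. To verify \eqref{eq:dist}, let $u \in \op{int}\St$ and let $m$ lie in the left hand side. By cocontinuity and Lemma~\ref{lem:exact}(1) there are $s<u_1$ and $t<u_2$ with
\[
m \in W := \op{Im} G((s,t) \leq u) = H_s(u) \cap V_t(u),
\]
and $W$ is finite-dimensional. If $V$ contains $V_t(u)$, or if all members of $\cA$ contain $H_s(u)$, then $m$ lies in the right hand side of \eqref{eq:dist}. Otherwise $V \subseteq V_t(u)$, and we can choose $H' \in \cA$ with $H' \subseteq H_s(u)$ such that $\dim_K (H' \cap W)$ is minimal. Then $H' \cap W$ is contained in every member of $\cA$. We write $m = m' + m''$ with $m' \in H'$ and $m'' \in V$. As $m' = m - m'' \in V_t(u)$, we have $m' \in H' \cap W$. This proves \eqref{eq:dist}, and the other law is symmetric.

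By Theorem~\ref{thm:main}, $G$ is a direct sum of blocks. These are cocontinuous and hence of the form $B_v^+$. Given $v \in \op{int}\St$, choose $v \ll u \ll w \ll \Sigma v$. Each summand $B^+_{v'}$ with $v'$ close to $v$ contributes to the finite rank of $G(u \leq w)$. So the multiset of summands is locally finite.

(2) For a functor $E$ on $\St$ we consider, as in \cite{CCdS,Sch,BGS}, the functors
\[
\overline{E}(u) := \varinjlim_{w \ll u} E(w)
\quad\text{and}\quad
\underline{E}(u) := \varprojlim_{w \gg u} E(w).
\]
They can be computed along the sequences $u - 1/k$ and $u + 1/k$, respectively. Let $G := \overline{F}$. This functor is exact, because directed colimits preserve exactness. It is sequentially cocontinuous, because $\{w : w \ll u\} = \bigcup_k \{w : w \ll u^k\}$ whenever $(u^k)$ increases to $u$. It is weakly $q$-tame, because for $u \ll w$ and small $\varepsilon > 0$ the map $G(u \leq w)$ factors through $F(u \leq w - \varepsilon)$. By (1) we have $G \cong \bigoplus_i B^+_{v^i}$ for a locally finite family $(v^i)$. Let $P := \prod_i B^+_{v^i}$. We claim that
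\[
F \cong \underline{F} \cong \underline{G} \cong \underline{P} \cong \prod_i \underline{B^+_{v^i}} \cong \prod_i B_{v^i}.
\]
The first isomorphism is sequential continuity. The second is induced by $G \to F$, with an inverse given by the maps $F(u + 1/(k+1)) \to G(u+1/k)$. For $w \ll w'$ only finitely many of the maps $B^+_{v^i}(w \leq w')$ are non-zero, so $P(w \leq w')$ takes values in $G(w')$. Hence the inclusion $G \subseteq P$ induces the third isomorphism. The fourth holds as limits commute with products. The last holds because $v \leq u \ll \Sigma v$ iff $v \ll u + 1/k \leq \Sigma v$ for all large $k$. The remaining assertions of (2) follow from Lemma~\ref{lem:product} below.

(3) If $F$ is pfd, then only finitely many factors are non-zero at each point, and the product is a direct sum. Now suppose $F(u)$ is infinite-dimensional. Then infinitely many points $v$ in the support of $\mu$ satisfy $\Sigma^{-1} u \ll v \leq u$. By local finiteness they accumulate at one of the two points $(u_2-1,u_2)$ and $(u_1,u_1-1)$ where $[\Sigma^{-1}u,u]$ meets $\partial\St$, say at the first. Their first coordinates exceed $u_2-1$, so these contain a strictly decreasing sequence $(s_k)$. The subspaces $H_{s_k}(u)$ are then strictly decreasing, and Theorem~\ref{thm:cont} applies.
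\end{proof}

\begin{lem}
\label{lem:product}
Let $\mu$ be locally finite. Then $F := \prod_v (B_v)^{\mu(v)}$ is exact, sequentially continuous, and weakly $q$-tame, and $\op{Dgm}(F) = \mu$.
\end{lem}

\begin{proof}
The first two properties are preserved by products. Let $u \ll w$. If $B_v(u \leq w) \neq 0$, then $v \in [\Sigma^{-1}w, u]$. This compact set lies in $\op{int}\St$, since on it $v_1 - v_2 \leq u_1 - w_1 + 1 < 1$ and $v_2 - v_1 \leq u_2 - w_2 + 1 < 1$. So $F(u \leq w)$ has finite rank.

Now fix $v \in \op{int}\St$. For small $\varepsilon>0$, each point $v' < v$ in the support of $\mu$ lies below $(v_1-\varepsilon,v_2)$ or below $(v_1,v_2-\varepsilon)$. So the images from these two points span the product of all factors $B_{v'}(v)$ with $v' \neq v$. This product contains the image from any $u<v$, and the quotient by it is $K^{\mu(v)}$.
\end{proof}

\subsection{Decomposition of the Relative Interlevel Set (Co)homology}

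We return to $\M$ and write $B_v^* \colon \M \to \VectK$ for the pointwise dual of $B_v \colon \M^\circ \to \VectK$. Its support is $\{u : T^{-1}(v) \ll u \preceq v\}$, so it is the cocontinuous block $B^+_{T^{-1}(v)}$.

\begin{cor}
\label{cor:functions}
Let $f \colon X \to \R$ be weakly $K$-tame, for example a proper continuous function on a locally finite simplicial complex or an ENR. Then the extended persistence diagram $\mu := \op{Dgm}(h(f))$ is locally finite, and
\[
h(f) \cong \prod_{v \in \op{int}\M} (B_v)^{\mu(v)},
\qquad
h_\bullet(f) \cong \bigoplus_{v \in \op{int}\M} (B_v^*)^{\oplus\mu(v)}.
\]
Moreover, $h(f)$ is a direct sum of blocks iff $f$ is $K$-tame.
\end{cor}

\begin{proof}
Theorem~\ref{thm:qtame} applies by Proposition~\ref{prp:cont}, Lemma~\ref{lem:tame}, and Proposition~\ref{prp:proper}. Its first part decomposes $h_\bullet(f)$ with some locally finite multiset. Dualizing gives a product decomposition of $h(f)$, and Lemma~\ref{lem:product} identifies the multiset as $\mu$. The last claim is Theorem~\ref{thm:qtame}(3).
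\end{proof}

\begin{cor}
\label{cor:enr}
Let $f$ be an arbitrary continuous function on an ENR. Then $h_\bullet(f)$ is a direct sum of blocks iff it is distributive. In this case $h(f)$ is a product of blocks $B_v$.
\end{cor}

\begin{proof}
An open subset of $\R^N$ is exhausted by a sequence of finite complexes, so its homology has countable dimension. An open subset of an ENR is a retract of such a set. By the long exact sequence of a pair, all values of $h_\bullet(f)$ have countable dimension, and Theorem~\ref{thm:main} applies. The summands are of the form $B_v^*$ by Proposition~\ref{prp:cont}, and we dualize.
\end{proof}

\begin{exm}
Let $f(x) := x \sin(1/x)$ on $[0,1]$, with $f(0) := 0$. The set $f^{-1}(0,\infty)$ has infinitely many components, so $f$ is not $K$-tame. By Corollary~\ref{cor:functions} its RISC is a product of blocks, but not a direct sum of blocks.
\end{exm}

\begin{exm}
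The condition in Corollary~\ref{cor:enr} can fail. Let $f \colon [1,\infty) \to \R$ interpolate linearly between the values $f(n) = 1/n$ and $f(n+1/2) = 2$ for integers $n \geq 1$. If $h_\bullet(f)$ were a direct sum of blocks, then its restriction $M_t := H_0(f^{-1}(-\infty,t))$ would be a direct sum of interval modules. The map $M_t \to M_3 \cong K$ is onto for $0 < t \leq 3$, so one of the intervals would contain $(0,3]$. Thus some non-zero vector of $M_1$ would lie in the image of $M_t$ for all $0<t \leq 1$. But $M_1$ has the classes of the points $n \geq 2$ as a basis, and the image of $M_t$ is spanned by those with $n > 1/t$. So there is no such vector.
\end{exm}

\appendix

\section{Images and Kernels on the Strip}

\begin{lem}
\label{lem:exact}
Let $F \colon \St \to \VectK$ be exact, let $u \in \St$, and let $s \in [u_2-1,u_1]$ and $t \in [u_1-1,u_2]$. Then the following statements hold, also with the coordinates interchanged.
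\begin{enumerate}[(1)]
\item $H_s(u) \cap V_t(u) = \op{Im} F((s,t) \leq u)$.
\item For $u' := (s,u_2)$ we have $F(u' \leq u)^{-1}(V_t(u)) = V_t(u')$. In particular, $\ker F(u' \leq u) = V_{u_1-1}(u')$.
\item For $u \leq w \leq \Sigma u$ we have $\ker F(u \leq w) = H_{w_2-1}(u) + V_{w_1-1}(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The rectangle $[(s,t),u]$ lies in $\St$. By middle exactness, a vector of $F(s,u_2)$ and a vector of $F(u_1,t)$ with the same image in $F(u)$ have a common preimage in $F(s,t)$. This gives (1) and (2), where the kernel is the case $t = u_1-1$.

For (3) let $z := (w_1,u_2) \in \St$. By (2) we have $\ker F(u \leq z) = V_{w_1-1}(u)$ and $\ker F(z \leq w) = H_{w_2-1}(z)$. As $w_2 - 1 \leq u_1$, the second kernel is the image of $H_{w_2-1}(u)$ under $F(u \leq z)$. So its preimage in $F(u)$ is $H_{w_2-1}(u) + V_{w_1-1}(u)$.
\end{proof}

\section{Two Chains of Subspaces}

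All unions and intersections in this appendix are taken over non-empty families.

\begin{lem}
\label{lem:complete}
Let $(H_s)_s$ be an increasing family of subspaces indexed by an interval, and let $\cH$ be the set of unions and intersections of its subfamilies. Then $\cH$ is a chain that is closed under unions and intersections. If $(H_s)_s$ contains no infinite strictly decreasing sequence, then neither does $\cH$.
\end{lem}

\begin{proof}
We may take unions over initial segments of the interval and intersections over final segments. Two segments of the same kind are nested. If an initial and a final segment meet, then the intersection is contained in the union, and otherwise the union is contained in the intersection. So $\cH$ is a chain.

Among three distinct members of $\cH$, two are unions or two are intersections, and some $H_s$ lies weakly between these two. This proves the last claim. It also shows that a subset of $\cH$ without a greatest (least) member has the same union (intersection) as a subfamily of $(H_s)_s$.
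\end{proof}

\begin{lem}
\label{lem:pureSum}
Let $\cH$ and $\cV$ be chains of subspaces of a vector space $W$ that contain $0$ and $W$ and are closed under unions and intersections. Suppose that \eqref{eq:dist} holds for $(\cH,\cV)$ and for $(\cV,\cH)$. Then any $m \in W$ is a finite sum of pure vectors $m_1, \dots, m_n$ such that for $i<j$ some member of $\cH$ contains $m_j$ but not $m_i$.
\end{lem}

\begin{proof}
For a non-zero member $A$ of either chain, let $A^-$ be the union of the strictly smaller members of that chain. By \eqref{eq:dist}, for each $C \in \cV$ there is a least $A \in \cH$ with $m \in A + C$. If $A \neq 0$, then $m \notin A^- + C$. The same holds with the chains interchanged.

We set $C_0 := 0$ and proceed recursively for $i = 1, 2, \dots$. Let $A_i \in \cH$ be least with $m \in A_i + C_{i-1}$. If $A_i = 0$ we stop. Otherwise let $C_i \in \cV$ be least with $m \in A_i^- + C_i$. As $m \notin A_i^- + C_{i-1}$, we have $C_{i-1} \subsetneq C_i$. Thus
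\begin{equation}
\label{eq:stairs}
C_{i-1} \subseteq C_i^-, \qquad
A_{i+1} \subseteq A_i^- \subsetneq A_i, \qquad
m \notin A_i^- + C_i^- .
\end{equation}

Suppose the recursion does not stop, and let $A := \bigcap_i A_i$ and $C := \bigcup_i C_i$. Then $m \in A_i + C$ for all $i$, so $m \in A + C$ by \eqref{eq:dist}. Hence $m \in A + C_j$ for some $j$. This gives $A_{j+1} \subseteq A \subseteq A_{j+2}$, contrary to \eqref{eq:stairs}. So $A_{n+1} = 0$ for some $n \geq 0$.

For $i = 1, \dots, n+1$ we choose $r_i \in A_i$ with $m - r_i \in C_{i-1}$. Then $r_1 = m$ and $r_{n+1} = 0$, so $m$ is the sum of the vectors
\[
m_i := r_i - r_{i+1} = (m - r_{i+1}) - (m - r_i) \in A_i \cap C_i .
\]
Moreover, $m - m_i = r_{i+1} + (m - r_i)$ lies in $A_i^- + C_i^-$. So $m_i \notin A_i^- + C_i^-$ by \eqref{eq:stairs}. If neither $H \in \cH$ nor $V \in \cV$ contains $m_i$, then $H \subseteq A_i^-$ and $V \subseteq C_i^-$, and hence $m_i \notin H+V$. Thus $m_i$ is pure. Finally, for $i<j$ the subspace $A_j \subseteq A_i^-$ contains $m_j$ but not $m_i$.
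\end{proof}

\end{document}
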